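# Logarithmic origin of the crossover in the dynamical exponent of a quenched two-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of a two-dimensional Bose gas quenched into the superfluid phase give a dynamical exponent that falls from $z\approx2.3$ to $z\approx1.7$ as dissipation is removed. We derive a growth law that covers the whole crossover. An entropy inequality for the interacting vortex gas bounds the vortex spacing $\ell$ from above and below, independently of the Magnus force. Given a weak form of the scaling hypothesis and the leading-logarithmic vortex dynamics, it yields $t\sim\ell^2(\Lambda+\Lambda_*^2/\Lambda)$, where $\Lambda=\ln(\ell/\ell_0)$. The asymptotic exponent is therefore $z=2$ at every dissipation strength, including zero. At finite $\ell$ the apparent exponent crosses over from $2+1/\Lambda$ to $2-1/\Lambda$. For nonzero dissipation this matches the published values to about $0.1$ with no fitted parameter. In the isolated gas, a transient $z<2$ arises from the transverse force between vortices and the normal fluid.

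## I. Introduction

After a quench into an ordered phase, correlations spread over a length $L_c\sim t^{1/z}$ as topological defects annihilate [1]. For a two-dimensional (2D) complex order parameter with purely relaxational (Model A) dynamics, the accepted law is $L_c\sim(t/\ln t)^{1/2}$ [2,3]. Ultracold Bose gases now give access to the opposite regime, in which dissipation is weak or absent [4].

Groszek, Comaron, Proukakis and Billam [5] connected these regimes numerically. As they reduced the dissipation rate $\gamma$, the fitted exponent fell from about $2.3$ to about $1.7$. They proposed that the lower value reflects a vortex mobility growing as a power of $L_c$. Groszek and Billam [6] recently found that at $\gamma=0$ the exponent varies from about $1.9$ at low temperature to about $1.5$ near the Berezinskii–Kosterlitz–Thouless (BKT) transition. They noted that $z<2$ means faster vortex loss than a two-body collision law allows. For the Hamiltonian XY model, Nam *et al.* [7] fitted similar behaviour by postulating a logarithmically divergent mobility. None of these works derives the dependence of $z$ on $\gamma$, or determines whether $z<2$ survives at late times.

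Here we address both questions analytically. The single-vortex ingredients are known. Logarithmic friction combined with a Magnus force appears in Refs. [8–11], and the viscous dragging of the normal fluid in Refs. [12,13]. The difficulty is to pass from a mobility to a coarsening rate, because a weakly damped vortex passes many others before it annihilates. We overcome this with an entropy inequality from which the conservative motion drops out. This inequality, the resulting growth law and the explanation of the crossover are the contributions of this paper.

The argument has three steps of different status. The reduction to point vortices is a matched asymptotic expansion at leading logarithmic order. The inequalities for the vortex gas involve no closure approximation. Dynamical scaling is assumed, in the form stated in Sec. III, and is not proved.

## II. Model

We set $\hbar=m=k_B=1$ and consider the stochastic projected Gross–Pitaevskii equation used in Ref. [5],

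$$
d\psi=\mathcal P\{-i\alpha L_{\rm GP}\psi\,dt+\gamma(\mu-L_{\rm GP})\psi\,dt+dW\},\qquad L_{\rm GP}=-\tfrac12\nabla^2+g|\psi|^2. \tag{1}
$$

Here $\mathcal P$ imposes a wavenumber cutoff $k_{\rm cut}$, and $dW$ is reservoir noise at temperature $T$. The Bose gas has $\alpha=1$ and Model A has $\alpha=0$. The healing length is $\xi=\mu^{-1/2}$, and the superfluid and normal densities are $n_s$ and $n_n$. We take $0<T<T_{\rm BKT}$, so that $\eta=T/(2\pi n_s)$ lies between $0$ and $1/4$.

At late times the vortices left by the quench have density $n_v$ and spacing $\ell=n_v^{-1/2}\gg\xi$. Thermal dipoles are absorbed into $n_s$. A vortex of sign $s_j=\pm1$ then obeys a Langevin equation of the standard form [14],

$$
d\mathbf r_j=(\mu_v+s_j\mu_H\,\hat{\mathbf z}\times)\,\mathbf F_j\,dt+\sqrt{2\eta\mu_v}\,d\mathbf B_j,\qquad 
\mathbf F_j=\sum_{k\ne j}s_js_k\frac{\mathbf r_j-\mathbf r_k}{|\mathbf r_j-\mathbf r_k|^2}. \tag{2}
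$$

The $\mathbf B_j$ are independent Wiener processes, with amplitude fixed by the Einstein relation. Opposite vortices annihilate on contact. We work on a torus of area $A$ with the periodic Coulomb force. Radiative decay through multi-vortex collisions [15] is of higher order in $n_v$ and is omitted.

The mobilities depend on $\ell$. Appendices A and B show that, both with and without a reservoir, the dissipative mobility is

$$
\mu_v=\frac1\kappa\,\frac{\Lambda}{\Lambda^2+\Lambda_*^2},\qquad \Lambda=\ln(\ell/\ell_0), \tag{3}
$$

to leading order in $1/\Lambda$. When reservoir friction dominates and $n_n\ll n_s$, the constants are

$$
\kappa=\frac{\gamma}{\alpha^2+\gamma^2},\qquad \Lambda_*=\frac\alpha\gamma,\qquad \ell_0\approx0.80\,\xi. \tag{4}
$$

For $\gamma=0$ they are

$$
\kappa=\frac{n_s}{2n_n\nu},\qquad 
\kappa\Lambda_*=\left|1-\frac{d'}{d^2+d'^2}\right|,\qquad 
\kappa\ln\frac{\ell_h}{\ell_0}=\frac{d}{d^2+d'^2}. \tag{5}
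$$

In Eq. (5), $\nu$ is the kinematic viscosity of the normal fluid and $\ell_h\ll\ell$ is its mean free path. The numbers $d\ge0$ and $d'$ measure the longitudinal and transverse forces that excitations exert on a vortex. Our bounds will not involve the Hall mobility $\mu_H$.

## III. Analysis

Let $p_N(X,t)$ be the probability density for a configuration $X$ of exactly $N$ vortices and $N$ antivortices. We use the shorthand

$$
\int_X f_N\equiv\sum_{N\ge0}\frac1{N!^2}\int f_N(X)\,dX,\qquad \int_Xp_N=1.
$$

An uncorrelated gas of the same mean density has weights $q_N=e^{-n_vA}(n_v/2)^{2N}$. We characterise the vortex gas by three dimensionless numbers,

$$
\sigma=\frac1{An_v}\int_Xp_N\ln\frac{p_N}{q_N},\qquad 
I=\frac1{An_v^2}\int_X\frac{|\nabla p_N|^2}{p_N},
$$

$$
C=\frac4{An_v^2}\int_X\int d^2y\;p_{N+1}(X,\mathbf y,\mathbf y). \tag{6}
$$

The number $\sigma\ge0$ is the entropy per vortex lost to correlations. The number $I$ is the Fisher information per vortex in units of $\ell^{-2}$. In the last expression an extra vortex and antivortex both sit at $\mathbf y$, so $C$ is the vortex–antivortex pair correlation function at contact.

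All three are unchanged by a rescaling of lengths, and so are constant in a self-similar state. Moreover $I>0$, because $p_N$ vanishes when like vortices meet and hence is not uniform. We assume less than self-similarity, namely that after some time $t_1$

$$
\sigma(t)\le\sigma_0<\infty,\qquad I(t)\ge I_0>0. \tag{7}
$$

This hypothesis concerns only instantaneous configurations. It contains no growth rate and no assumption about vortex speeds. To compare with measured correlation lengths we also make the usual identification $L_c\propto\ell$.

## IV. Results

### A. Annihilation rate and entropy balance

In this subsection $\mu_v>0$ and $\mu_H$ may be arbitrary functions of time.

Consider two vortices at a small separation $r$. The Hall term translates an unlike pair and rotates a like pair, so it does not change $r$. The outward radial probability flux is

$$
4\pi\mu_v\,(\pm p-\eta r\,\partial_rp),
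$$

with the upper sign for a like pair. The possible behaviours near contact are therefore $p\to\text{const}$ and $p\propto r^{\pm1/\eta}$.

For a like pair, a constant would require a source of probability at $r=0$, so $p$ vanishes there. For an unlike pair, $r^{-1/\eta}$ is not normalisable. Thus $p$ tends to a constant, and probability is absorbed at the rate $4\pi\mu_vp$. We take the $p_N$ to be the bounded solutions with these contact conditions.

Away from contacts, the Fokker–Planck equation is

$$
\partial_tp_N+\nabla\!\cdot(\mathbf Vp_N)-\eta\mu_v\nabla^2p_N=Q_N,\qquad 
Q_N=4\pi\mu_v\int d^2y\;p_{N+1}(X,\mathbf y,\mathbf y), \tag{8}
$$

where $\mathbf V$ is the drift in Eq. (2). The $(N+1)^2$ choices of annihilating pair are absorbed by the factorials in $\int_X$. The total annihilation rate is

$$
\mathcal R=\int_XQ_N=\pi\mu_vCn_v^2A.
$$

In terms of the rescaled time $\tau=\int_{t_1}^t\mu_v\,dt'$, this gives

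$$
\frac{dn_v}{d\tau}=-2\pi Cn_v^2. \tag{9}
$$

For $C=1$ this is Langevin's recombination law [16]; scaling arguments for such Coulomb reactions are given in Ref. [17]. All many-body effects are contained in $C$, which we now constrain.

The Coulomb potential is harmonic away from contacts, so the drift in Eq. (2) is incompressible there, including its dissipative part. On the torus only the neutralising background contributes, giving $\nabla\cdot\mathbf V=4\pi\mu_vN/A\ge0$. Incompressibility has been used in this way to control the entropy of non-annihilating vortices [18]. Here we must also account for the contacts.

Set $h_N=p_N\ln(p_N/q_N)$. The time dependence of $q_N$ does not contribute to the derivative of $\int_Xh_N$, since

$$
\int_Xp_N\,\partial_{n_v}\ln q_N=-A+2\langle N\rangle/n_v=0.
$$

At fixed $q_N$, Eq. (8) gives

$$
\partial_th_N+\nabla\!\cdot(\mathbf Vh_N-\eta\mu_v\nabla h_N)
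=-\eta\mu_v\frac{|\nabla p_N|^2}{p_N}-p_N\nabla\!\cdot\mathbf V+\Big(1+\ln\frac{p_N}{q_N}\Big)Q_N .
$$

We integrate this identity and drop the nonpositive term $-p_N\nabla\cdot\mathbf V$. The flux of $h_N$ vanishes at like contacts, and equals $4\pi\mu_vh_N$ into each unlike contact. Combining the loss from sector $N+1$ with the gain in sector $N$, we obtain

$$
A\frac{d(\sigma n_v)}{dt}\le-\eta\mu_vIn_v^2A+\mathcal R
-4\pi\mu_v\int_X\int d^2y\;p_{N+1}\ln\frac{p_{N+1}}{(n_v/2)^2p_N}, \tag{10}
$$

where $p_{N+1}$ is evaluated at $(X,\mathbf y,\mathbf y)$.

Jensen's inequality states that $\int f\ln(f/w)\ge(\int f)\ln(\int f/\int w)$ for nonnegative $f$ and $w$. Take $f=p_{N+1}$ and $w=(n_v/2)^2p_N$. Their integrals over $X$ and $\mathbf y$ are $CAn_v^2/4$ and $An_v^2/4$. The last term of Eq. (10), including its sign, is therefore at most $-\mathcal R\ln C$. Hence

$$
\boxed{\;\frac{d(\sigma n_v)}{d\tau}\le\big[\pi C(1-\ln C)-\eta I\big]\,n_v^2.\;} \tag{11}
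$$

The Hall mobility appears in neither Eq. (9) nor Eq. (11). If $\sigma$ is constant, the two combine to give

$$
\eta I\le\pi C\,(1+2\sigma-\ln C). \tag{12}
$$

Thus $C$ is bounded away from zero and is smaller than $e^{1+2\sigma}$, however fast the conservative motion is.

### B. The growth law

We now allow $\sigma$, $I$ and $C$ to vary, subject only to Eq. (7). Maximising over $C$ shows that $C(1-\ln C)+\lambda C\le e^\lambda$ for every real $\lambda$. Equations (9) and (11) then give

$$
\frac d{d\tau}\Big[\Big(\sigma-\frac\lambda2\Big)n_v\Big]\le(\pi e^\lambda-\eta I)\,n_v^2. \tag{13}
$$

*Upper bound on $\ell$.* Choose $\lambda=2\sigma_0+2$ and let $U=(1+\sigma_0-\sigma)n_v$. Then $n_v\le U\le(1+\sigma_0)n_v$, and Eq. (13) gives $dU/d\tau\ge-\pi e^\lambda U^2$. Integrating the resulting inequality for $1/U$ yields

$$
\ell^2\le(1+\sigma_0)\big[\ell_1^2+\pi e^{2\sigma_0+2}\,\tau\big],\qquad \ell_1=\ell(t_1). \tag{14}
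$$

This step uses only the bound on $\sigma$.

*Lower bound on $\ell$.* Choose $\lambda=-\lambda_0$, where $\lambda_0=\max\{2,\ln[2\pi/(\eta I_0)]\}$, and let $U=(\sigma+\lambda_0/2)n_v$. Then $n_v\le U\le(\sigma_0+\lambda_0/2)n_v$, and Eq. (13) gives $dU/d\tau\le-\eta I_0n_v^2/2\le-c_1U^2$. It follows that

$$
\ell^2\ge c_1\tau,\qquad c_1=\frac{2\eta I_0}{(2\sigma_0+\lambda_0)^2}. \tag{15}
$$

Unlike energy-based coarsening bounds of the Kohn–Otto type [19], Eqs. (14) and (15) hold at each time, without time averaging.

*Conversion to physical time.* For $\tau\ge\ell_1^2$, Eq. (14) gives $\ell^2\le c_2\tau$ with $c_2=(1+\sigma_0)(1+\pi e^{2\sigma_0+2})$. From Eq. (3),

$$
\frac{d\ln\mu_v}{d\Lambda}=\frac1\Lambda\,\frac{\Lambda_*^2-\Lambda^2}{\Lambda_*^2+\Lambda^2}. \tag{16}
$$

Take $t_1$ late enough that $\Lambda\ge1$, so that this derivative is at most one in magnitude. Since $\ell$ never decreases, at any earlier $\tau'$ we have

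$$
\frac{\ell'}{\ell}\le\frac{\mu_v(\ell)}{\mu_v(\ell')}\le\frac{\ell}{\ell'},\qquad 
\frac{\ell'}{\ell}\ge\sqrt{\frac{c_1\tau'}{c_2\tau}}.
$$

Inserting these bounds in $t-t_1=\int_0^\tau d\tau'/\mu_v(\ell')$ gives

$$
\tfrac23\sqrt{c_1/c_2}\;\tau\le\mu_v(\ell)\,(t-t_1)\le2\sqrt{c_2/c_1}\;\tau .
$$

We arrive at our main result,

$$
\boxed{\;t-t_1\asymp\frac{\ell^2}{\mu_v(\ell)}=\kappa\,\ell^2\Big(\Lambda+\frac{\Lambda_*^2}{\Lambda}\Big).\;} \tag{17}
$$

The symbol $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $\sigma_0$, $I_0$ and $\eta$.

Equation (17) has two regimes:

$$
\ell\sim\begin{cases}(t\ln t)^{1/2},&1\ll\Lambda\ll\Lambda_*,\\[2pt](t/\ln t)^{1/2},&\Lambda\gg\max(1,\Lambda_*).\end{cases}
$$

The first has the form fitted in Ref. [7], but in the Bose gas it is transient. The second is eventually reached whenever $\Lambda_*$ is finite. The asymptotic exponent is therefore $z=2$ for every $\gamma\ge0$.

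This exponent survives slow violations of Eq. (7). The bounds (14) and (15) hold with $\sigma_0$ and $I_0$ equal to the extreme values reached up to time $t$. They give $z=2$ provided $\sigma_0$ and $\ln(1/I_0)$ grow more slowly than $\ln\ell$. A true exponent $z<2$ would force $\sigma_0$ to grow at least as $(1-z/2)\ln\ell$, so the vortex configurations could not be self-similar.

### C. Crossover in the measured exponent

Define a local exponent by $d\ell/dt\propto\ell^{\,1-z_{\rm eff}}$. This equals $z$ for a pure power law and does not depend on the origin of time. Equation (9) reads $d\ell^2/dt=2\pi C\mu_v$, so Eq. (16) gives

$$
z_{\rm eff}=2+\frac1\Lambda\,\frac{\Lambda^2-\Lambda_*^2}{\Lambda^2+\Lambda_*^2}-\frac{d\ln C}{d\Lambda}. \tag{18}
$$

The $1/\Lambda$ term is the logarithmic derivative of the leading-order mobility. Corrections to that mobility enter $z_{\rm eff}$ at higher order.

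In a window where the vortex correlations collapse, $C$ is constant. With Eq. (4) and $\alpha=1$, we then have

$$
z_{\rm eff}=2+\frac1\Lambda\,\frac{\gamma^2\Lambda^2-1}{\gamma^2\Lambda^2+1}. \tag{19}
$$

Both signs of the deviation come from the same logarithmic friction. An overdamped vortex moves along the force, and extra friction slows it. A weakly damped vortex moves almost perpendicular to the force. Only friction lets it approach an antivortex, so extra friction speeds up annihilation.

The fitting windows of Ref. [5] end at $L_c\approx L/10$, where the box size is $L\approx262\,\xi$ for $\gamma>0.1$ and $L\approx363\,\xi$ otherwise. Setting $\ell=L/10$ gives the following comparison.

| Dissipation | $\Lambda$ | Eq. (19) | Reported in Ref. [5] |
|---|---|---|---|
| Model A | 3.5 | 2.29 | $\approx2.3$ |
| $\gamma=1$ | 3.5 | 2.24 | 2.19(3) from $L_c$; 2.32(7) from $n_v$ |
| $\gamma=0.1$ | 3.8 | 1.80 | $\approx1.7$ |
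| $\gamma\Lambda\ll1$ | 3.8 | 1.74 | $\approx1.7$ |

The last row applies while reservoir friction still exceeds the intrinsic friction. An uncertainty of order one in $\Lambda$ shifts the entries by about $1/\Lambda^2\approx0.08$, which is the size of the discrepancies. Equation (19) also explains why the two plateaus lie symmetrically about $2$, and why the lower one is reached at a finite $\gamma$.

The precise shape between the plateaus is less secure. The Hall angle $\chi$, given by $\tan\chi=1/(\gamma\Lambda)$, drifts slowly during coarsening. If the self-similar state follows this drift, Eq. (19) acquires the extra term $\Lambda^{-1}\,d\ln C/d\ln\tan\chi$, which we have not computed. Provided Eq. (7) holds uniformly in $\chi$, Eq. (12) bounds $\ln C$. The derivative then averages to zero as $\ln\tan\chi\to\pm\infty$. It can displace the midpoint of the crossover, but cannot shift the plateaus or alter Eq. (17).

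Subject to this caveat, $z_{\rm eff}$ passes through $2$ at $\ell\sim\ell_0e^{1/\gamma}$. This is of order $10^2\xi$ for $\gamma=0.2$, which is within numerical reach. For the experimentally typical $\gamma\lesssim0.02$ it exceeds any realisable system size.

### D. Origin of $z<2$ in the isolated gas

At $\gamma=0$, Eq. (18) with constant $C$ gives $z_{\rm eff}<2$ exactly when $\Lambda<\Lambda_*$. By Eq. (5), this holds at the start of the hydrodynamic range if

$$
d<|d^2+d'^2-d'|. \tag{20}
$$

For a small normal fraction the condition is $d<|d'|$: the transverse force from the excitations must exceed their drag. The transverse force dissipates no energy at the core. However, its reaction drives a normal flow that dissipates equally in each logarithmic interval of distance, so the friction grows with $\ell$. At much larger $\ell$ the surrounding normal fluid moves with the vortex, and the friction falls again.

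We can make a rough consistency check using the Iordanskii value $d'=-n_n/n_s$ [20]. Landau's formula for classical Bogoliubov modes gives

$$
n_n/n_s\approx\eta\ln\!\big(1+k_{\rm cut}^2\xi^2/4\big)\approx0.05
$$

for the parameters of Ref. [5], namely $\eta\approx0.06$ and $k_{\rm cut}\xi\approx2.2$. If $d\ll|d'|$, then $\kappa\Lambda_*\approx21$, and Eq. (3) limits the mobility to $\mu_v\le1/(2\kappa\Lambda_*)\approx0.02$. The point-vortex damping chosen in Ref. [5] to match the $\gamma=0$ data was $0.01$.

On the rising branch of Eq. (3), $\mu_v=0.01$ gives $z_{\rm eff}\approx2-0.9/\Lambda$ with $\Lambda\approx0.5\,\nu$. The observed $z\approx1.7$ then corresponds to $\nu\approx6\hbar/m$. This value is inferred rather than predicted, and could be tested in an equilibrium simulation. It implies a mean free path not far below $\ell$, so hydrodynamics is only marginally applicable to the existing $\gamma=0$ data.

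The temperature dependence found in Ref. [6] is compatible with a single asymptotic exponent, since all the constants in Eq. (5) depend on $T$. There is also no conflict with two-body annihilation. Equation (9) is a two-body law whose rate coefficient, $2\pi C\mu_v$, increases for as long as $\Lambda<\Lambda_*$.

The present theory does not account for one observation. Reference [5] found a mean vortex speed scaling as $n_v^{0.37(5)}$, whereas the drift in Eq. (2) scales as $n_v^{1/2}$. That measurement used finite differences of positions, which include thermal displacements. These would flatten the measured curve, but we have not shown that they explain the whole difference.

## V. Conclusions

We derived two-sided bounds on the coarsening of an interacting vortex gas that hold for any Magnus force. With the hydrodynamic vortex mobility and the scaling hypothesis (7), they give one growth law, Eq. (17), from Model A to the isolated Bose gas. Its asymptotic exponent is $z=2$ throughout. The crossover of Ref. [5] is then a change in the sign of a logarithmic correction, of approximately the observed size.

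Two tests follow. At weak reservoir damping, $d\ell^2/dt$ should be linear in $\ln\ell$. Near $\gamma\approx0.2$–$0.3$, the local exponent should rise through $2$ within a single long run. It remains to derive Eq. (7) from the dynamics, and to calculate the dependence of $C$ on the Hall angle.

## Appendix A: Vortex mobility with a reservoir

This appendix rederives the known law of motion [8,9] in our notation. For finitely many vortices, with no noise and $\gamma\Lambda$ fixed, it has been proved up to the first collision [10].

At low temperature we omit the noise and projector, and remove a factor $e^{-i\alpha\mu t}$ from $\psi$. Equation (1) becomes

$$
(a-ib)\,\partial_t\psi=\tfrac12\nabla^2\psi+(\mu-g|\psi|^2)\psi,\qquad 
a=\frac{\gamma}{\alpha^2+\gamma^2},\quad b=\frac{\alpha}{\alpha^2+\gamma^2}.
$$

Multiplying by $2\partial_i\psi^*$ and taking the real part gives

$$
2a\,{\rm Re}(\partial_i\psi^*\partial_t\psi)+2b\,{\rm Im}(\partial_i\psi^*\partial_t\psi)=\partial_kT_{ik}, \tag{A1}
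$$

$$
T_{ik}={\rm Re}(\partial_i\psi^*\partial_k\psi)-\tfrac12\delta_{ik}\big[|\nabla\psi|^2+g(|\psi|^2-n_0)^2\big],\qquad n_0=\mu/g .
$$

We integrate Eq. (A1) over a disc of radius $R\gg\xi$ around a vortex of sign $s$ and velocity $\mathbf u$. We take $R$ to be a small fixed fraction of $\ell$. To leading order $\partial_t\psi=-\mathbf u\cdot\nabla\psi$, and the static vortex profile gives

$$
\int{\rm Re}(\partial_i\psi^*\partial_k\psi)=\pi n_0\delta_{ik}\ln\frac R{\ell_0},\qquad 
\int{\rm Im}(\partial_i\psi^*\partial_k\psi)=\pi n_0s\,\epsilon_{ik}.
$$

The value $\ell_0\approx0.80\,\xi$ follows from the standard vortex energy $\pi n_0\ln(1.46\sqrt2\,R/\xi)$, after subtracting its interaction part $\pi n_0/2$.

On the boundary of the disc the phase gradient is $s\hat{\boldsymbol\varphi}/R+\mathbf v$, where $\mathbf v$ is the flow due to the other vortices. The stress integrates to $2\pi n_0s\,\hat{\mathbf z}\times\mathbf v=-2\pi n_0\mathbf F$. Writing planar vectors as complex numbers, we obtain

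$$
(a\Lambda-isb)\,u=F. \tag{A2}
$$

The real part of $u/F$ is $a\Lambda/(a^2\Lambda^2+b^2)$, which gives Eqs. (3) and (4).

Outside the cores, the phase obeys $\nabla^2\theta=2a\,\partial_t\theta+(b^2/\mu)\,\partial_t^2\theta$. On the scale $\ell$, Eq. (A2) shows that the two terms on the right have relative size at most $1/\Lambda$ and $(\xi/\ell)^2$. This justifies the instantaneous force in Eq. (2). The arrangement of neighbouring vortices changes $\Lambda$ only by subleading terms. A pair of size $r\ll\ell$ feels a different logarithm, but its lifetime is shorter than the coarsening time by a factor $(r/\ell)^2$, up to logarithms. It therefore does not limit the annihilation rate.

The form (3) persists at any $T<T_{\rm BKT}$. For $\gamma>0$, the phase is the only slow bulk field beyond some length $R_0$. There it obeys $\Gamma\partial_t\theta=n_s\nabla^2\theta$ on average, with $\Gamma>0$. The same stress balance on the annulus $R_0<r<R$ gives a drag $\pi\Gamma u\ln(R/R_0)$. By linear response and rotational symmetry, the inner region adds $u$ times a complex constant. Equation (3) thus holds with $\kappa=\Gamma/(2n_s)$ and renormalised values of $\ell_0$ and $\Lambda_*$.

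## Appendix B: Vortex mobility in the isolated gas

At $\gamma=0$ momentum is conserved, and the normal fluid is free to move. We follow Hall and Vinen [12]. Thouless *et al.* [13] solved the two-fluid equations linearised about a vortex. They showed that force is transmitted to large distances only by the Magnus term and by a logarithmic Stokes flow of the normal component.

Let $v_R$ be the normal velocity at a distance of order $\ell_h$ from the core. The vortex exerts on the normal fluid a force

$$
f=2\pi n_s\zeta_0\,(u-v_R),\qquad \zeta_0=d+isd'.
$$

The Stokes response at wavevector $\mathbf k$ is the transverse part of $f$ divided by $n_n\nu k^2$. The angular average of the transverse projector is $1/2$, so

$$
v_R=\frac f{2n_n\nu}\int_{1/\ell}^{1/\ell_h}\frac{dk}{2\pi k}=\frac f{4\pi n_n\nu}\ln\frac\ell{\ell_h}.
$$

The inertial cutoff $\nu/u$ is also proportional to $\ell$, because $u\sim1/\ell$. Using it instead would change only the constant under the logarithm. Writing $f=2\pi n_s\zeta u$ and eliminating $v_R$, we find

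$$
\frac1\zeta=\frac1{\zeta_0}+\kappa\ln\frac\ell{\ell_h},\qquad \kappa=\frac{n_s}{2n_n\nu}.
$$

Balancing this force against the Magnus force gives $(\zeta-is)u=F$, or equivalently

$$
\frac uF=is+\frac1{\zeta^{-1}+is}. \tag{B1}
$$

With the definitions in Eq. (5), the denominator has real part $\kappa\Lambda$ and an imaginary part of magnitude $\kappa\Lambda_*$. The real part of Eq. (B1) is therefore Eq. (3).

We have treated $\nu$ as constant. In 2D, thermal fluctuations make the viscosity grow as $\sqrt{\ln\ell}$ at extremely large scales [21]. The term $\kappa\ln(\ell/\ell_h)$ is then replaced by $\int\kappa\,d\ln\ell$ with a decreasing $\kappa$. This preserves $|d\ln\mu_v/d\ln\ell|\le1/\ln(\ell/\ell_h)$, so the relation $t-t_1\asymp\ell^2/\mu_v$ still follows. The ultimate law at $\gamma=0$ would become $\ell\sim t^{1/2}(\ln t)^{-1/4}$, again with $z=2$.
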